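\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{\mathbf{Ass}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bsp}[Le]{Example}
\newtheorem*{DefB}{Definition}
\numberwithin{equation}{section}

\title{Functorial Test Modules via Elementary Submodules}
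\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Blickle and St\"abler on the test
module functor $\tau$, including its compatibility with smooth twisted inverse
images and with finite and quasi-finite pushforwards. The proof describes
$\tau(M)$ as the sum of those submodules of $M$ which satisfy a form of strong
$F$-regularity. It also shows that test modules exist for every Cartier algebra
over every noetherian $F$-finite ring.
\end{abstract}

\maketitle

\section*{Introduction}

Test ideals come from the tight closure theory of Hochster and Huneke
\cite{HH90}. Following Schwede \cite{Sch11}, one may regard the test ideal of a
domain as the smallest non-zero ideal preserved by an algebra $\cC$ of
$p^{-e}$-linear maps. Blickle \cite{Bli13} extended this to a test module
$\tau'(M)$ for coherent $\cC$-modules $M$. His definition imposes conditions at
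generic points only, and $\tau'$ is not a functor. Blickle and St\"abler
\cite{BS19}, taking up a suggestion of Schwede, obtained a functor by imposing
conditions at embedded primes as well.

\begin{DefB}
The \emph{test module} $\tau(M)$ is the least element, if there is one, among
the $\cC$-submodules $N\subseteq M$ such that
$H^0_\eta(M_\eta)/H^0_\eta(N_\eta)$ is nilpotent for all associated primes
$\eta$ of $M$.
\end{DefB}

This describes $\tau(M)$ from above. The purpose of this note is to show that
the main results of \cite{BS19} follow quickly from a description from below.
Call a coherent $\cC$-module $P$ \emph{elementary} if there is a prime $\eta$
with
\[
\eta P=0\qquad\text{and}\qquad \cC_+cP=P\quad\text{for all }c\notin\eta .
\]
This condition evidently passes to quotients, and it is easy to follow along a
ring homomorphism. The foundational theorem of \cite{BS19} then takes the
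following form.

\begin{TheoA}
Let $\cC$ be a Cartier algebra over a noetherian $F$-finite ring $R$, and let
$M$ be a coherent $\cC$-module.
\begin{enumerate}
\item (Theorem \ref{Existence}, Corollary \ref{TestElements}) The test module
$\tau(M)$ exists and is the sum of the elementary submodules of $M$. Test
elements exist and compute $\tau(M)$.
\item (Corollary \ref{Functor}) The assignment $M\mapsto\tau(M)$ is an additive
subfunctor of the identity.
\item (Corollary \ref{Comparison}) One has $\tau'(M)\subseteq\tau(M)$, with
equality when $\underline{M}$ has no embedded associated primes, for instance
when $M=R$ is reduced.
\end{enumerate}
\end{TheoA}

In \cite{BS19} existence is proved for $R$ essentially of finite type over an
$F$-finite field. The general case is stated as an expectation in
\cite[Remark 3.7]{BS19}, and we know of no earlier proof. The main theorem of
\cite{BS19} concerns morphisms.

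\begin{TheoB}
Let $f\colon X\to Y$ be a morphism of noetherian $F$-finite schemes, let
$\cC_Y$ be a Cartier algebra on $Y$, and let $\cC_X$ be its pullback.
\begin{enumerate}
\item (Proposition \ref{Functors}, Theorem \ref{Coherence}) The functor $f_*$
takes $\cC_X$-modules to $\cC_Y$-modules and preserves nilpotence. If $f$ is of
finite type and $\cC_Y$ is finitely generated, then it preserves coherence up
to local nilpotence. This remains true on restricting the action to a
subalgebra such as $\cC_Y^{\mathfrak{a}^t}$.
\item (Proposition \ref{Functors}) For $f$ essentially \'etale, finite or
smooth, $f^!$ takes $\cC_Y$-modules to $\cC_X$-modules and preserves nilpotence
and coherence.
\item (Theorem \ref{Smooth}) For $f$ smooth or essentially \'etale,
$f^!\circ\tau=\tau\circ f^!$.
\item (Proposition \ref{FiniteShriek}) For $f$ finite,
$\tau\circ f^!\subseteq f^!\circ\tau$.
\item (Theorem \ref{Pushforward}) For $f$ finite,
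$f_*\circ\tau=\tau\circ f_*$.
\item (Theorem \ref{Pushforward}) For $f$ quasi-finite, for example an open
immersion, $\tau\circ f_*\subseteq f_*\circ\tau$ on all coherent modules whose
pushforward is coherent up to local nilpotence.
\end{enumerate}
\end{TheoB}

The relations in (3)--(6) hold between subfunctors of $f^!$ or $f_*$, so they
are natural. No base field is needed in (3), and $f$ need not be dominant in
(4). In two places the wording above makes explicit a hypothesis that is left
tacit in \cite{BS19}. Examples \ref{Embedded} and \ref{NotCoherent} show that
this is necessary.

Let us indicate where the proof becomes shorter. In \cite{BS19} one determines
how associated primes change under each functor and transports sequences of
test elements. The \'etale case is reduced to a Galois cover of normal schemes,
finite morphisms are treated by duality, and quasi-finite ones by Zariski's main
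theorem. None of these steps occurs here. The \'etale, finite and quasi-finite
cases all rest on Lemma \ref{Key}, whose main part uses only that the fibers
have dimension zero. For smooth morphisms it then remains to extract one
coefficient from a polynomial. Existence comes from a comparison of ranks
(Lemma \ref{Generic}), which replaces the appeal to
\cite[Theorem 4.13]{Bli13}.

We use no result of \cite{BS19}. Beyond basic commutative algebra we quote two
things, both already needed to state the theorems: the stabilization of the
chain $\cC_+^nM$, and the standard description of the relative Frobenius and
Cartier operator of a smooth or essentially \'etale morphism.

Several ingredients have precedents. The condition defining elementary modules
is modelled on strong $F$-regularity \cite{HH89}, and amounts to $F$-regularity
in the sense of \cite{Bli13} for modules with irreducible support. An expression
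for $\tau(M)$ as a sum over associated primes appears in
\cite[Theorem 3.4]{BS19}. For a single operator, Lemma \ref{Generic} goes back
to Blickle and B\"ockle \cite[Section 4]{BB11}, who build on an argument of
Gabber. The splitting of the smooth case into an \'etale step and a computation
on affine space follows St\"abler \cite{Sta17}. Theorem \ref{Coherence} is proved
by Anderson's contraction argument \cite{And00}, as in \cite{BB13,BS19}. Among
later work, Carvajal-Rojas and St\"abler refined (4) to a formula for the trace
\cite{CRS23} and extended (3) to regular $F$-finite morphisms \cite{CRS26}. We
do not reprove these two extensions.

Sections \ref{SecBasic} and \ref{SecExistence} prove Theorem A. Section
\ref{SecFunctors} recalls the construction of $f^!$ and $f_*$, and Sections
\ref{SecPullback} and \ref{SecPushforward} prove the rest of Theorem B.

\subsection*{Conventions}
Commutative rings and schemes are noetherian, of prime characteristic $p$, and
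$F$-finite, meaning that the Frobenius $F$ is finite. A product of sets of
additive maps, or of such a set with a subset of a module, denotes the additive
group generated by all composites or values. References to \cite{BS19} follow
the numbering of the arXiv version.

\section{Cartier modules and elementary modules}\label{SecBasic}

In this section we fix notation and restate the definition of the test module.

A \emph{Cartier algebra} over $R$ is a graded ring
$\cC=\bigoplus_{e\ge0}\cC_e$ with $\cC_0=R$ and $r\kappa=\kappa r^{p^e}$ for
$r\in R$ and $\kappa\in\cC_e$. Put $\cC_+=\bigoplus_{e\geq 1}\cC_e$. A left
$\cC$-module $M$ is \emph{coherent} if it is finitely generated over $R$,
\emph{nilpotent} if $\cC_+^nM=0$ for some $n$, and \emph{$F$-pure} if
$\cC_+M=M$. For coherent $M$ the descending chain $\cC_+^nM$ is eventually
constant \cite[Proposition 2.13]{Bli13}. Its stable value $\underline{M}$ is the
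largest $F$-pure submodule of $M$.

The action extends to localizations by $\kappa(m/s)=\kappa(s^{p^e-1}m)/s$. Since
$\kappa(m)/s=\kappa(m/s^{p^e})$, the formation of $\cC_eG$ commutes with
localization for every $R$-submodule $G\subseteq M$. The following is a form of
\cite[Lemma 2.19]{Bli13}.

\begin{Le}\label{Radical}
Let $L$ and $N$ be submodules of a $\cC$-module, with $L$ $F$-pure. If
$c\in R$ and $c^kL\subseteq N$ for some $k$, then $cL\subseteq N$.
\end{Le}
\begin{proof}
For $p^n\geq k$ we have
$cL=c\,\cC_+^nL\subseteq\sum_{e\geq n}\cC_ec^{p^e}L\subseteq N$.
\end{proof}

Let $M$ be coherent and $\eta$ a prime. The $\eta$-power torsion $H^0_\eta(M)$
is a $\cC$-submodule, and we put
\[
M^\eta=\underline{H^0_\eta(M)} .
\]
Lemma \ref{Radical} gives $\eta M^\eta=0$, and
$(M^\eta)_\eta=\cC_+^nH^0_\eta(M_\eta)$ for $n\gg0$. The set $\Ass M$ of
\emph{associated primes} consists of those $\eta$ for which $H^0_\eta(M_\eta)$
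is not nilpotent, that is, $(M^\eta)_\eta\neq0$. As
$M^\eta=(\underline{M})^\eta$, it equals $\Ass\underline{M}$ and is contained in
the finite set of associated primes of the $R$-module $\underline{M}$.

\begin{Def}
A $\cC$-submodule $N\subseteq M$ is \emph{dense} if
$(M^\eta)_\eta\subseteq N_\eta$ for every prime $\eta$.
\end{Def}

The condition at $\eta$ says exactly that $H^0_\eta(M_\eta)/H^0_\eta(N_\eta)$ is
nilpotent, and it is vacuous for $\eta\notin\Ass M$. So $\tau(M)$ is by
definition the smallest dense submodule of $M$.

\begin{Def}
A coherent $\cC$-module $P$ is \emph{$\eta$-elementary} if $\eta P=0$ and
$\cC_+cP=P$ for all $c\in R\setminus\eta$. It is \emph{elementary} if this holds
for some prime $\eta$.
\end{Def}

\begin{Le}\label{Basic}
Let $P$ be $\eta$-elementary.
\begin{enumerate}[(a)]
\item $P$ is $F$-pure, and $\sum_{e\geq n}\cC_ecP=P$ for all $c\notin\eta$ and
$n\geq0$.
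\item Every quotient of $P$ is $\eta$-elementary.
\item If $P$ and $N$ are submodules of a $\cC$-module and
$P_\eta\subseteq N_\eta$, then $P\subseteq N$.
\end{enumerate}
\end{Le}
\begin{proof}
Taking $c=1$ gives $F$-purity. Hence $\cC_+^{n+1}cP=\cC_+^nP=P$, which proves
(a). Part (b) is clear. In (c) we have $cP\subseteq N$ for some $c\notin\eta$, so
$P=\cC_+cP\subseteq N$.
\end{proof}

\section{Existence, functoriality and test elements}\label{SecExistence}

We now show that there are enough elementary submodules. We begin with operators
of degree one, that is, additive maps $t$ with $t(a^pm)=a\,t(m)$.

\begin{Le}\label{Generic}
Let $A$ be a domain, $L$ a finitely generated $A$-module, and $T$ a set of
operators of degree one on $L$ with $TL=L$. Then there is $0\neq b\in A$ such
that $N_b=L_b$ for every $T$-stable submodule $N$ with $L/N$ torsion.
\end{Le}
\begin{proof}
We are free to invert finitely many non-zero elements of $A$, chosen
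independently of $N$. So we may assume that $F_*A$ is free. Let $(y_i)$ be a
basis and $(\varphi_i)$ the dual basis of $\Phi=\Hom_A(F_*A,A)$, so that
\begin{equation}\label{Expand}
a=\sum_i\varphi_i(a)^p\,y_i\qquad\text{for all }a\in A .
\end{equation}
We let $A$ act on $\Hom_A(F^e_*A,L)$ and on $\Phi$ from the right, by
$(wa)(z)=w(az)$. These modules are finitely generated, and ranks will refer to
this action. Put $W_0=\Hom_A(A,L)$ and $W_e=T^eW_0$. Thus $W_e$ is the submodule
of $\Hom_A(F_*^eA,L)$ consisting of sums of maps
\[
z\longmapsto t_1\cdots t_e(zm),\qquad t_j\in T,\ m\in L .
\]
The formation of $W_e$ and of $W_e\Phi$ commutes with localization.

By \eqref{Expand} we have $t(zm)=\sum_i\varphi_i(z)\,t(y_im)$. Hence
$W_1\subseteq W_0\Phi$, and composing with $T^e$ gives
$W_{e+1}\subseteq W_e\Phi$. Over the fraction field $K$, the space
$\Hom_K(F_*K,K)$ has the same $K$-dimension as $F_*K$, so under the right action
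it is spanned by one element $\varphi$. If $w_1,\dots,w_r$ span $W_e$ over $K$,
then $w_1\varphi,\dots,w_r\varphi$ therefore span $W_e\Phi$ over $K$. So
\[
\rk W_{e+1}\leq\rk W_e\Phi\leq\rk W_e .
\]
Choose $e$ such that $W=W_e$ has minimal rank. Then $W\Phi/W_{e+1}$ is torsion,
and after inverting one more element we have
\begin{equation}\label{Intertwine}
TW=W\Phi .
\end{equation}

Now let $N$ be $T$-stable with $L/N$ torsion, and consider the ideal
\[
I=\{a\in A\mid w(a)\in N\text{ for all }w\in W\}.
\]
It contains $\Ann(L/N)$, so it is non-zero. For $a\in I$, equation
\eqref{Intertwine} gives $W\Phi(a)=TW(a)\subseteq N$. Thus $\Phi(I)\subseteq I$,
and \eqref{Expand} shows that $I=I^2$. As $A$ is a noetherian domain, $I=A$.
Hence $L=T^eL=W(1)\subseteq N$.
\end{proof}

\begin{Prop}\label{Enough}
Let $L$ be a coherent $F$-pure $\cC$-module killed by a prime $\eta$. Then $L$
has an $\eta$-elementary submodule $P$ with $P_\eta=L_\eta$.
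\end{Prop}
\begin{proof}
Choose $d\geq1$ with $L=\sum_{e=1}^d\cC_eL$. On the finitely generated
$R/\eta$-module $L'=\bigoplus_{j=0}^{d-1}F^j_*L$ let $T$ consist of the maps
\begin{align*}
(m_0,\dots,m_{d-1})&\longmapsto(0,m_0,\dots,m_{d-2}),\\
(m_0,\dots,m_{d-1})&\longmapsto(\kappa(m_{e-1}),0,\dots,0)
\qquad(\kappa\in\cC_e,\ 1\leq e\leq d).
\end{align*}
They have degree one, and $TL'=L'$. If $N\subseteq L$ is a $\cC$-submodule with
$N_\eta=L_\eta$, then $\bigoplus_jF^j_*N\subseteq L'$ is $T$-stable with torsion
quotient. Lemma \ref{Generic} thus provides $b\notin\eta$ with $N_b=L_b$ for all
such $N$. By Lemma \ref{Radical} they all contain $bL$.

So $P=\cC bL$ is the smallest $\cC$-submodule of $L$ with $P_\eta=L_\eta$. For
$c\notin\eta$ the submodule $\cC_+cP\subseteq P$ has localization
$\cC_+L_\eta=L_\eta$, and hence equals $P$.
\end{proof}

For coherent $M$, let $\tau_\eta(M)\subseteq M^\eta$ be the $\eta$-elementary
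submodule with $\tau_\eta(M)_\eta=(M^\eta)_\eta$. It exists by Proposition
\ref{Enough} and is unique by Lemma \ref{Basic} (c).

\begin{Theo}\label{Existence}
Every coherent $\cC$-module $M$ has a test module, and
\[
\tau(M)=\sum_{\eta\in\Ass M}\tau_\eta(M)
=\sum_{P\subseteq M\text{ elementary}}P .
\]
\end{Theo}
\begin{proof}
The first sum is dense by construction and is contained in the second. An
$\eta$-elementary $P\subseteq M$ is $F$-pure and killed by $\eta$, so
$P\subseteq M^\eta$. By Lemma \ref{Basic} (c) it lies in every dense submodule.
Hence the two sums agree and form the smallest dense submodule.
\end{proof}

\begin{Ko}\label{Functor}
The test module is an additive subfunctor of the identity, and it commutes with
localization.
\end{Ko}
\begin{proof}
By Lemma \ref{Basic} (b), a homomorphism $M\to M'$ maps $\tau(M)$ into
$\tau(M')$. Restriction of homomorphisms is additive, so $\tau$ is an additive
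functor and in particular preserves finite direct sums.

Let $U$ be a multiplicative set. If $\eta$ meets $U$, then
$U^{-1}\tau_\eta(M)=0$. Otherwise $U^{-1}\tau_\eta(M)$ is
$U^{-1}\eta$-elementary with stalk $(M^\eta)_\eta$ at $\eta$, so it equals
$\tau_{U^{-1}\eta}(U^{-1}M)$. Now sum over $\eta$.
\end{proof}

Recall that $\tau'(M)$ is the least $\cC$-submodule of $\underline{M}$ agreeing
with $\underline{M}$ at the generic points of $\Supp\underline{M}$.

\begin{Ko}\label{Comparison}
The module $\tau'(M)$ exists and is the sum of the $\tau_\eta(M)$ over the
minimal elements $\eta$ of $\Ass M$. Hence $\tau'(M)\subseteq\tau(M)$, with
equality if every element of $\Ass M$ is minimal.
\end{Ko}
\begin{proof}
If $\eta$ is a generic point of $\Supp\underline{M}$, then $\underline{M}_\eta$
is $F$-pure and $\eta$-power torsion, so
$(M^\eta)_\eta=\underline{M}_\eta\neq0$. Since
$\Ass M\subseteq\Supp\underline{M}$, these points are the minimal elements of
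$\Ass M$. By Lemma \ref{Basic} (c), a submodule of $\underline{M}$ agrees with
$\underline{M}$ at such a point $\eta$ if and only if it contains
$\tau_\eta(M)$.
\end{proof}

\begin{Bsp}\label{Embedded}
It follows that $\tau'(R)=\tau(R)$ if $R$ has no embedded primes. Some such
hypothesis is needed. Let
$R=\mathbb{F}_p[x,y]/(xy,y^2)=\mathbb{F}_p[x]\oplus\mathbb{F}_py$, and let $\cC$
be generated by $g+ay\mapsto x\gamma(g)+ay$, where $\gamma$ is the Cartier
operator of $\mathbb{F}_p[x]$. Then $(y)$ is $(x,y)$-elementary, so
$y\in\tau(R)$, whereas $\tau'(R)\subseteq(x)$.
\end{Bsp}

As in \cite[Definition 3.1]{BS19}, a \emph{sequence of test elements} for $M$ is
a family $c_\eta\notin\eta$, indexed by $\eta\in\Ass M$, such that each
$(M^\eta)_{c_\eta}$ is \emph{$F$-regular}, i.e.\ equal to its own test module.
The next result completes Theorem A. It is not used afterwards.

\begin{Ko}\label{TestElements}
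Every coherent $M$ has a sequence of test elements. For any such sequence and any
$n\geq0$,
\[
\tau(M)=\sum_{\eta\in\Ass M}\ \sum_{e\geq n}\cC_e\,c_\eta M^\eta .
\]
\end{Ko}
\begin{proof}
Choose $c_\eta\notin\eta$ with $c_\eta M^\eta\subseteq\tau_\eta(M)$. Then
$(M^\eta)_{c_\eta}=\tau_\eta(M)_{c_\eta}$ is elementary, hence $F$-regular.

Given any sequence of test elements, Corollary \ref{Functor} yields
$(M^\eta)_{c_\eta}\subseteq\tau(M)_{c_\eta}$. So $c_\eta M^\eta\subseteq\tau(M)$
by Lemma \ref{Radical}, and the right-hand side lies in $\tau(M)$. It contains
each $\tau_\eta(M)$ by Lemma \ref{Basic} (a).
\end{proof}

\section{The functors $f^!$ and $f_*$ on Cartier modules}\label{SecFunctors}

In this section we recall the constructions of \cite[Section 5]{BS19} and verify
the properties that we need.

A Cartier algebra on a scheme is a quasi-coherent sheaf of graded rings which is
a Cartier algebra on each affine open. Modules over it are assumed to be
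quasi-coherent. By Corollary \ref{Functor}, the test modules of a coherent module
$M$ on affine opens glue to a subsheaf $\tau(M)$.

Let $f\colon X\to Y$ be given on affine charts by $R\to S$, and let $\cC$ be the
Cartier algebra on $\Spec R$. Its pullback is $\cC_S=\cC\otimes_RS$, with product
$(\kappa\otimes s)(\kappa'\otimes s')=\kappa\kappa'\otimes s^{p^{e'}}s'$ for
$\kappa'\in\cC_{e'}$. From now on $\kappa$ has degree $e$ and $q=p^e$. A
$\cC_S$-module is the same as an $S$-module with an action of $\cC$ that extends
the action of $R$ and satisfies
\begin{equation}\label{Linear}
\kappa(s^qm)=s\,\kappa(m)\qquad(s\in S).
\end{equation}
Here $\kappa\otimes s$ acts by $m\mapsto\kappa(sm)$. In particular
$(\cC_S)_+^nG=\cC_+^nG$ for every $S$-submodule $G$, and we write $\cC_+$ for
both.

\begin{Prop}\label{Functors}
The functor $f_*$ takes $\cC_X$-modules to $\cC_Y$-modules and preserves
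nilpotence. If $f$ is finite, smooth or essentially \'etale, then $f^!$ takes
$\cC_Y$-modules to $\cC_X$-modules, preserves coherence, and satisfies
\begin{equation}\label{Powers}
\cC_+^nf^!M\subseteq f^!(\cC_+^nM).
\end{equation}
In particular $f^!$ preserves nilpotence.
\end{Prop}
\begin{proof}
On $f_*M$ one lets $\kappa$ act as $\kappa\otimes1$, and the first assertion is
clear.

For finite $f$ we have $f^!M=\Hom_R(S,M)$, and one sets
$(\kappa\psi)(s)=\kappa(\psi(s^q))$. This is $R$-linear in $s$, is compatible
with products in $\cC$ and with localization, and satisfies \eqref{Linear}.

For smooth $f$ we have $f^!M=M\otimes_R\omega$ with $\omega=\omega_{S/R}$.
Locally there is an \'etale map $R[x_1,\dots,x_d]\to S$, and $\omega=S\,dx$. The
essentially \'etale case is included in what follows by taking $d=0$. The
relative Frobenius $r\otimes s\mapsto rs^q$ makes $F^e_*S$ a free
$(F^e_*R\otimes_RS)$-module on the monomials $x^a$ with $0\leq a_i<q$. Write
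$x^{q-1}=(x_1\cdots x_d)^{q-1}$, and let
$\gamma_e\colon F^e_*\omega\to F^e_*R\otimes_R\omega$ be the linear map sending
$x^{q-1}dx$ to $1\otimes dx$ and the other $x^adx$ to zero. This is the $e$-fold
iterate of the relative Cartier operator \cite[Theorem 7.2]{Kat70}, so it is
independent of the coordinates. One lets $\kappa$ act as the $S$-linear composite
\[
F^e_*(M\otimes_R\omega)=F^e_*M\otimes_{F^e_*R}F^e_*\omega
\xrightarrow{\id\otimes\gamma_e}F^e_*M\otimes_R\omega
\xrightarrow{\kappa\otimes\id}M\otimes_R\omega .
\]
These maps glue. Explicitly, for $0\leq a_i<q$,
\begin{equation}\label{Formula}
\kappa(m\otimes s^qx^a\,dx)=
\begin{cases}
\kappa(m)\otimes s\,dx&\text{if }a_i=q-1\text{ for all }i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Compatibility with a product $\kappa\kappa'$, where $\kappa'\in\cC_{e'}$, follows
by writing exponents as $a'+p^{e'}a''$ with $0\leq a'_i<p^{e'}$ and applying
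\eqref{Formula} twice.

In all cases functoriality and \eqref{Powers} can be read off from the formulas,
and $f^!M$ is finitely generated if $M$ is.
\end{proof}

Formula \eqref{Formula} also shows that $f^!=g^!h^!$ as functors of Cartier
modules when $f$ is the composite of an \'etale map
$g\colon\Spec S\to\mathbb{A}^d_R$ and the projection
$h\colon\mathbb{A}^d_R\to\Spec R$.

\section{Test modules under twisted inverse images}\label{SecPullback}

By Theorem \ref{Existence}, we can bound a test module from above by exhibiting a
dense submodule, and from below by exhibiting elementary ones. The next two
lemmata describe how elementary modules behave under a change of rings.

\begin{Le}\label{Key}
Let $R\to S$ be a ring homomorphism and $M$ a coherent $\cC_S$-module.
\begin{enumerate}[(a)]
\item Suppose that the non-empty fibers of $\Spec S\to\Spec R$ have dimension
zero. Then every $\cC$-submodule $P\subseteq M$ which is elementary over $R$ lies
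in the test module $\tau(M)$ formed over $S$.
\item If $S$ is finite over $R$, then every elementary $\cC_S$-module is
elementary over $R$.
\end{enumerate}
\end{Le}
\begin{proof}
(a) Let $P$ be $\eta$-elementary and let $\nu$ be a prime over $\eta$. By
hypothesis $\nu$ is minimal over $\eta S$, so the image of $P$ in $M_\nu$ lies in
$H^0_\nu(M_\nu)$. Since $P=\cC_+^nP$ for all $n$, this image lies in
$(M^\nu)_\nu\subseteq\tau(M)_\nu$. As $P$ is finitely generated over $R$, the
ideal
\[
J=\{s\in S\mid sP\subseteq\tau(M)\}\supseteq\eta S
\]
is therefore contained in no prime over $\eta$. So the ring
$(S/J)\otimes_RR_\eta$ has no primes, which means that $J$ contains the image of
some $c\in R\setminus\eta$. Then $P=\cC_+cP\subseteq\tau(M)$.

(b) Let $Q$ be $\nu$-elementary and let $\eta$ be the prime under $\nu$. Then $Q$
is finitely generated over $R$ and killed by $\eta$, and $R\setminus\eta$ maps
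into $S\setminus\nu$. So $Q$ is $\eta$-elementary.
\end{proof}

\begin{Le}\label{Affine}
Let $h\colon\mathbb{A}^d_R\to\Spec R$ be the projection. If $P$ is
$\eta$-elementary, then $h^!P=P[x]\,dx$ is $\eta R[x]$-elementary.
\end{Le}
\begin{proof}
Clearly $\eta$ kills $h^!P$. Let $u=\sum_bu_bx^b\notin\eta R[x]$, and choose $a$
with $u_a\notin\eta$. Choose $n\geq1$ such that $p^n$ exceeds all exponents in
$u$. For $e\geq n$, the only $b$ occurring in $u$ with $b\equiv a\pmod q$ is $a$
itself. Hence \eqref{Formula} gives
\[
\kappa(u\cdot m\,x^{q-1-a}dx)=\kappa(u_am)\,dx\qquad(\kappa\in\cC_e,\ m\in P).
\]
By Lemma \ref{Basic} (a) these elements span $P\,dx$. So the $R[x]$-submodule
$\cC_+u\,h^!P$ is all of $h^!P$.
\end{proof}

\begin{Theo}\label{Smooth}
If $f\colon X\to Y$ is smooth or essentially \'etale and $M$ is a coherent
$\cC_Y$-module, then $f^!\tau(M)=\tau(f^!M)$ inside $f^!M$.
\end{Theo}
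\begin{proof}
We may work on a chart $R\to S$ as in Section \ref{SecFunctors}. Let $\nu$ be a
prime of $S$, lying over $\eta$. By flatness,
$H^0_\nu(f^!M)\subseteq H^0_{\eta S}(f^!M)=f^!H^0_\eta(M)$. So \eqref{Powers}
gives $(f^!M)^\nu\subseteq f^!(M^\eta)$. Some $c\in R\setminus\eta$ multiplies
$M^\eta$ into $\tau(M)$, and hence multiplies $(f^!M)^\nu$ into $f^!\tau(M)$.
Thus $f^!\tau(M)$ is dense, and so it contains $\tau(f^!M)$.

For the reverse inclusion it suffices, since $f^!=g^!h^!$ in the smooth case, to
treat affine spaces and essentially \'etale maps. We must show that
$f^!P\subseteq\tau(f^!M)$ for every elementary $P\subseteq M$. For affine space
this follows from Lemma \ref{Affine}. For $f$ essentially \'etale, the map
$m\mapsto m\otimes1$ is $\cC$-linear by \eqref{Formula}. The image of $P$ in
$f^!M$ is therefore elementary over $R$, and lies in $\tau(f^!M)$ by Lemma
\ref{Key} (a). This image generates $f^!P$ over $S$.
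\end{proof}

\begin{Prop}\label{FiniteShriek}
If $f\colon X\to Y$ is finite and $M$ is a coherent $\cC_Y$-module, then
$\tau(f^!M)\subseteq f^!\tau(M)$.
\end{Prop}
\begin{proof}
We may assume that $f$ is given by $R\to S$. Let $Q\subseteq\Hom_R(S,M)$ be
elementary over $S$, hence over $R$ by Lemma \ref{Key} (b). Evaluation at $1$ is
$\cC$-linear, so it maps $Q$ into $\tau(M)$. For $\psi\in Q$ and $s\in S$ we get
$\psi(s)=(s\psi)(1)\in\tau(M)$. Thus $Q\subseteq\Hom_R(S,\tau(M))$.
\end{proof}

\section{Test modules under pushforwards}\label{SecPushforward}

The pushforward of a coherent module need not be coherent, so we first explain
the meaning of $\tau(f_*M)$.

A $\cC_Y$-module is \emph{locally nilpotent} if each of its coherent
$\cO_Y$-submodules is killed by a power of $\cC_+$. Equivalently, it is an
ascending union of nilpotent submodules. A module $E$ is \emph{coherent up to
local nilpotence} if it has a coherent $\cC_Y$-submodule $N$ with $E/N$ locally
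nilpotent. In that case one sets $\tau(E)=\tau(N)$, as in
\cite[Definition 7.12]{BS19}. On any affine open, $N$ contains every coherent
$F$-pure submodule $L$ of $E$, because $L=\cC_+^nL\subseteq N$ for $n\gg0$. Hence
$\tau(E)$ is there the sum of all elementary submodules of $E$. In particular it
is independent of $N$ and functorial in $E$.

We call $\cC_Y$ \emph{finitely generated} if, on the members $\Spec R$ of some
affine cover, it is generated as a ring by $R$ and finitely many homogeneous
elements of positive degree. For an ideal sheaf $\mathfrak{a}$ and $t\geq0$, the
subalgebra $\cC_Y^{\mathfrak{a}^t}$ is given in degree $e\geq1$ by
$\cC_{Y,e}\,\mathfrak{a}^{\lceil tp^e\rceil}$.

\begin{Theo}\label{Coherence}
Let $f\colon X\to Y$ be of finite type, $\cC_Y$ finitely generated, and $M$ a
coherent $\cC_X$-module. Then $f_*M$ is coherent up to local nilpotence over
$\cC_Y$, and over every Cartier subalgebra of $\cC_Y$.
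\end{Theo}
\begin{proof}
A submodule $N$ that works for $\cC_Y$ works for every subalgebra, so we consider
only $\cC_Y$.

Suppose first that $f$ is given by $R\to S$, where $\Spec R$ belongs to a cover
as above. Let $x_1,\dots,x_k$ generate the $R$-algebra $S$, and let
$m_1,\dots,m_l$ generate the $S$-module $M$. Write $M_d$ for the $R$-span of the
$x^am_j$ with $a$ of total degree $|a|\leq d$. For each generator
$\kappa\in\cC_e$ choose finitely many generators $r_i$ of $F^e_*R$. An element of
$M_d$ is a sum of terms $(rx^b)^q\,r_ix^am_j$ with $r\in R$, $|b|\leq d/q$ and
all entries of $a$ less than $q$. The operator $\kappa$ sends such a term to
$rx^b\,\kappa(r_ix^am_j)$. Choose $B$ such that $M_B$ contains the finitely many
elements $\kappa(r_ix^am_j)$, for all generators $\kappa$. Then
\[
\kappa(M_d)\subseteq M_{\lfloor d/2\rfloor+B}.
\]
So $N=M_{2B}$ is a coherent $\cC$-submodule, and $\cC_+M_d\subseteq M_{d-1}$ for
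$d>2B$. Hence $M/N$ is locally nilpotent.

If only $Y$ is affine, take a finite affine cover $(U_i)$ of $X$ and submodules
$N_i\subseteq M(U_i)$ as just constructed. Then
$N=M(X)\cap\bigoplus_iN_i$, formed in $\bigoplus_iM(U_i)$, has the required
properties, and so does $\underline{N}$. By the discussion above,
$\underline{N}$ is the only coherent $F$-pure submodule with locally nilpotent
quotient. These properties are preserved by localization, so for general $Y$ the
modules $\underline{N}$ glue.
\end{proof}

For $\cC_Y^{\mathfrak{a}^t}$, the theorem concerns actions obtained by
restriction from $\cC_Y$. This is the case covered by the proof of
\cite[Theorem 7.10]{BS19}, although the statement there does not say so. For
other actions the conclusion can fail.

\begin{Bsp}\label{NotCoherent}
Let $R=\mathbb{F}_p[u]$ and $S=R[x]$. Let $\cD$ be freely generated by one
element $\kappa$ of degree one, and put $\cC=\cD^{(u)^1}$. With
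$\kappa_e=\kappa^eu^{p^e}$, a $\cC_S$-structure amounts to $p^{-e}$-linear maps
$\kappa_e$, $e\geq1$, satisfying $\kappa_i\kappa_j=\kappa_{i+j}u^{p^j}$.

Let $\sigma(u^ax^b)=u^{a/p}x^{b/p}$, read as zero unless both exponents are
integers. Define $\delta_e\colon S\to S/(u)$ by
$\delta_e(u^{p^l}x^b)=x^{e-l}\sigma^e(x^b)$ for $0\leq l<e$, and by zero on all
other monomials. Then $\delta_i(u\sigma^j(m))=\delta_{i+j}(u^{p^j}m)$. Indeed, on
$m=u^ax^b$ both sides equal $x^{i+j-l}\sigma^{i+j}(x^b)$ if $a+p^j=p^l$ with
$l<i+j$, and vanish otherwise. So
$\kappa_e(m,m')=(u\sigma^e(m),\delta_e(m))$ makes $M=S\oplus S/(u)$ a coherent
$\cC_S$-module.

Let $N$ be a $\cC$-submodule with $M/N$ locally nilpotent. Since
$u\sigma(u^2R)=u^2R$, it contains some element $(u^p,m')$. It then contains
$\kappa_e(u^p,m')=(0,x^{e-1})$ for all $e\geq2$, so it is not coherent over $R$.
\end{Bsp}

The comparison of test modules needs no hypothesis on the Cartier algebra.

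\begin{Theo}\label{Pushforward}
Let $f\colon X\to Y$ be quasi-finite and $M$ a coherent $\cC_X$-module. Then
$\tau(N)\subseteq f_*\tau(M)$ for every coherent $\cC_Y$-submodule
$N\subseteq f_*M$. In particular
\[
\tau(f_*M)\subseteq f_*\tau(M)
\]
whenever $f_*M$ is coherent up to local nilpotence. If $f$ is finite, then this
inclusion is an equality.
\end{Theo}
\begin{proof}
We may assume that $Y=\Spec R$. Let $P\subseteq M(X)$ be elementary over $R$. For
every affine open $U\subseteq X$, the image of $P$ in $M(U)$ is elementary over
$R$, so it lies in $\tau(M)(U)$ by Lemma \ref{Key} (a). Hence
$P\subseteq\tau(M)(X)$, and the inclusions follow from Theorem \ref{Existence}.

If $f$ is finite, then Lemma \ref{Key} (b) shows that $f_*\tau(M)$ is a sum of
submodules which are elementary over $R$. So it is contained in $\tau(f_*M)$.
\end{proof}

\end{document}
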